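\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\mm}{\mathfrak m}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\spn}{\operatorname{span}}

\begin{document}

\title[The size of counterexamples to rational dilation]{The size of
counterexamples to rational dilation for constrained algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a Blaschke product with $N\geq2$ zeros. Dritschel and Undrakh
proved that rational dilation fails on the distinguished variety
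$\mathcal V_B$ with function algebra $\C+BA(\D)$ and, under a restriction
on the zeros, on a companion variety $\mathcal N_B$ in the bidisk. We study
how small a counterexample can be and how badly it can fail. For every $B$,
both varieties have counterexamples consisting of $4\times4$ matrices. On
$\mathcal V_B$ the least possible size is four if $N=2$ and three otherwise.
Whenever a distinguished variety with $N$ sheets is a spectral set, it is a
complete $2\sqrt N$-spectral set, regardless of its genus and singularities.
This is optimal within a factor of four on every $\mathcal V_B$, and the
order $\sqrt N$ is already attained in the bidisk, by suitable
$\mathcal N_B$.
\end{abstract}

\maketitle

\section{Introduction}

Von~Neumann's inequality for a contraction is explained by the Sz.-Nagy
dilation theorem, and its analogue for two commuting contractions by
And\^o's theorem. Over other sets such an explanation may be lacking. A
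compact set $\Omega\subset\C^d$ containing the joint spectrum of a commuting
tuple $T$ is a \emph{spectral set} for $T$ if
$\|f(T)\|\le\sup_\Omega|f|$ for all rational $f$ with poles off $\Omega$.
It is a \emph{complete $K$-spectral set} if
$\|F(T)\|\le K\sup_\Omega\|F\|$ for all matrices $F$ of such functions.
Arveson~\cite{Arv} showed that the latter holds with $K=1$ exactly when $T$
has a \emph{rational dilation}, that is, when $f(T)$ is the compression of
$f(W)$ for all such $f$ and some commuting normal tuple $W$ with spectrum in
the \v{S}ilov boundary. Rational dilation \emph{holds} on $\Omega$ if every
tuple having $\Omega$ as a spectral set has such a dilation. It holds on
annuli~\cite{Ag85}, and fails on triply connected domains~\cite{AHR,DM}.

A failure raises two further questions.

\begin{problem*}
Suppose that rational dilation fails on $\Omega$. What is the least
dimension of a Hilbert space carrying a counterexample? What is the least
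$K$ such that $\Omega$ is a complete $K$-spectral set whenever it is a
spectral set?
\end{problem*}

We take these up for the constrained algebras of Dritschel and
Undrakh~\cite{DU}. Given a Blaschke product $B$ with $N\geq2$ zeros, let
$\A_B=\C+BA(\D)$, and let $\A_B^0$ be the closed unital subalgebra generated
by $B$ and $zB$. These are the function algebras of distinguished varieties
$\mathcal V_B\subset\overline\D{}^N$ and
$\mathcal N_B\subset\overline\D{}^2$. A counterexample is then a contractive
representation which is not completely contractive, and the second question
asks for
\[
 K(\A)=\sup\{\|\pi\|_{cb}:\pi\text{ a contractive unital representation of }\A\}.
\]

Dritschel, Jury and McCullough~\cite{DJM} proved that $\A_{z^2}$, the
algebra of the Neil parabola, has a finite dimensional contractive
representation which is not $2$-contractive. The main theorem of Dritschel
and Undrakh \cite[Theorem~8.8]{DU} gives contractive representations which
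are not $2$-contractive for every $\A_B$, and for $\A_B^0$ when $B$ has at
least two distinct zeros and all multiplicities agree. These representations
come from a separation argument, which yields neither the least dimension
nor a numerical lower bound for $K(\A)$ beyond $K(\A)>1$. In the other
direction, Douglas and Paulsen~\cite{DP} bounded $K(\A)$ linearly in the
codimension of the closure of $\A+\A^*$ in the continuous functions. This
gives $K(\A_B)=O(N)$ and $K(\A_B^0)=O(N^2)$.

Our results are collected in Theorem~\ref{thm:main}. With no condition on
the zeros, both algebras have a contractive representation on $\C^4$ which
is not $2$-contractive. For $\A_B$ the least dimension of a counterexample
is exactly four when $N=2$ and exactly three when $N\geq3$. Furthermore,
\[
 \tfrac12\sqrt{N+2}\le K(\A_B)\le2\sqrt N\quad\text{for every }B,
 \qquad
 \frac{\sqrt N-1}{\sqrt2}<\sup_{\deg B=N}K(\A_B^0)\le2\sqrt N .
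\]
So despite And\^o's theorem, no single $K$ serves for all distinguished
varieties in the bidisk. The upper bound is valid on every distinguished
variety with $N$ sheets over a coordinate disk, and does not involve the
codimension.

Test functions are not used. Most of our examples are representations of the
kind introduced by Parrott~\cite{Par}. Their connection with linear maps on
a cotangent space, and the use of anticommuting matrices to produce large
norms, are well established; see Paulsen~\cite{Pau92,Pau}, and
\cite{Mey,MR} for applications to other domains. What is added here is a
curvature criterion which gives examples of dimension four, and a
construction from approximate point derivations which overcomes the fact
that a plane curve has at most two independent point derivations at each
point. The positive result in dimension three starts from an extremal
function and its Hahn--Banach measure, in the spirit of Agler's work in
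dimension two~\cite{Ag90}. The upper bound comes from a random walk in the
unit ball of the algebra. It was suggested by a theorem of Ball and
Prodromou~\cite{BP} on random vectors in sections of a cube, and walks
confined to a cube are familiar in discrepancy theory~\cite{LM}.

Section~\ref{sec:prelim} fixes notation. The small counterexamples are built
in Section~\ref{sec:small}, and Section~\ref{sec:three} shows that dimension
three does not suffice when $N=2$. The upper and lower bounds for $K(\A)$
occupy Sections~\ref{sec:upper} and~\ref{sec:lower}. We return to the
varieties in Section~\ref{sec:main}, and end with what remains open.

\section{Constrained algebras and their representations}
\label{sec:prelim}

Write $m_a(z)=(z-a)/(1-\overline az)$, and let $\sigma$ be normalized arc
length on $\T$. Throughout, $B$ is a unimodular multiple of
$m_{\alpha_1}\cdots m_{\alpha_N}$, where $N\geq2$ and repetitions are
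allowed. The varieties $\mathcal V_B$ and $\mathcal N_B$ are the images of
$\overline\D$ under $(B,zB,\dots,z^{N-1}B)$ and $(B,zB)$. Composition with
these maps identifies the uniform closures of the rational functions on them
completely isometrically with $\A_B$ and $\A_B^0$ \cite[Theorem~2.2]{DU}.
The same theorem gives
\begin{equation}\label{eq:cond}
 B^{N-1}A(\D)\subset\A_B^0 .
\end{equation}
Indeed, clearing the denominator of $B$ shows that $z^N(1-cB)$ lies in
$\sum_{j<N}z^j\A_B^0$ for some $|c|<1$. This module is therefore invariant
under multiplication by $z$, so it contains the polynomials, and $B^{N-1}$
multiplies it into $\A_B^0$. In particular, $\A_B^0=\A_B$ if $N=2$.

Call a closed algebra $\A$ \emph{intermediate} if
$\A_B^0\subseteq\A\subseteq\A_B$, and put $\mm=\A\cap BA(\D)$, so that
$\A=\C\oplus\mm$. Representations are unital homomorphisms into the
operators on a Hilbert space. For a linear map $u$, its entrywise action on
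$r\times r$ matrices is denoted by $u_r$. Besides standard Hardy space
theory and the Sz.-Nagy dilation theorem, we use the following results.
\begin{enumerate}[(A)]
\item A $2$-contractive linear map into $M_2(\C)$ is completely contractive
(Smith; see \cite[Chapter~8]{Pau}).
\item A complete contraction on a subspace of $C(\T)$ has the form
$f\mapsto V^*\rho(f)W$, where $\rho$ is a unital $*$-representation and $V,W$
are contractions \cite[Chapter~8]{Pau}.
\item A contractive representation of a uniform algebra on a space of
dimension at most two is completely contractive (\cite{Ag90}; see also
\cite{Mey}).
\item A matrix valued trigonometric polynomial which is positive definite on
$\T$ equals $\Gamma^*\Gamma$ there, for a matrix polynomial $\Gamma$
invertible on $\overline\D$ (the Fej\'er--Riesz theorem~\cite{Ros}).
\end{enumerate}

The next lemma is well known.

\begin{lemma}\label{lem:parrott}
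Let $\A$ be an intermediate algebra. A representation $\pi$ of $\A$ which is
contractive on $\mm$ is contractive. In particular, if
$u:\mm\to\mathcal B(\mathcal H_1,\mathcal H_2)$ is a linear contraction
vanishing on $\mm\cap B^2A(\D)$, then
\[
 \pi(c+f)=\begin{pmatrix}cI&0\\u(f)&cI\end{pmatrix},\qquad c\in\C,\ f\in\mm,
\]
is a contractive representation, and $\|\pi_r(F)\|=\|u_r(F)\|$ for
$F\in M_r(\mm)$.
\end{lemma}

\begin{proof}
If $\|f\|<1$ and $c=f(\alpha_1)$, then $g=m_c\circ f$ is in the unit ball of
$\mm$. By von~Neumann's inequality, $\pi(f)=m_{-c}(\pi(g))$ is a
contraction. The displayed map is multiplicative because $u$ vanishes on
products of two elements of $\mm$.
\end{proof}

\section{Contractive, but not $2$-contractive, representations in dimensions
three and four}
\label{sec:small}

We first give a criterion in terms of the shape of a two dimensional image
of the unit ball. Its hypothesis is that at one boundary point the curvature
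is neither zero nor infinite.

\begin{lemma}\label{lem:curv}
Let $a,b$ be bounded linear functionals on a subspace of $C(\T)$, and let
$D\subset\C^2$ be the closure of $\{(a(f),b(f)):\|f\|\le1\}$. Suppose that
for some $c>0$,
\begin{equation}\label{eq:pinch}
 \{(x,y):|x|^2+|y|^2\le1\}\subset D\subset\{(x,y):|x|^2+c|y|^2\le1\}.
\end{equation}
Then for suitable $0<t<1$ and $\beta>0$, the map
\[
 u(f)=\begin{pmatrix}a(f)&0\\ \beta b(f)&ta(f)\end{pmatrix}
\]
is contractive but not $2$-contractive.
\end{lemma}

\begin{proof}
Let $R$ be the upper limit of $|y|/\sqrt{1-|x|^2}$ as $|x|\uparrow1$ with
$(x,y)\in D$. It is finite. Put $S=R^2+\frac12$ and $\beta^2=(1-t^2)/S$. The
map $u$ is contractive if
\[
 \beta^2|y|^2\le(1-|x|^2)(1-t^2|x|^2),\qquad(x,y)\in D .
\]
There is $\delta>0$ such that $|y|^2\le S(1-|x|^2)$ at all points of $D$
with $1-|x|^2\le\delta$, and at these the inequality holds for every $t$.
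Elsewhere its right side is at least $\delta^2$. So $u$ is contractive when
$t$ is close to $1$. Fix such a $t$.

Suppose that $u$ is $2$-contractive. By (A) and (B),
$u(f)=(\ip{\rho(f)\xi_j}{\eta_i})_{i,j}$ for vectors $\xi_j,\eta_i$ of norm
at most $1$. Let $\mathcal W$ be the commutative von~Neumann algebra
generated by $\rho(C(\T))$. By weak compactness, to each $(x,y)\in D$ there
corresponds a contraction $T\in\mathcal W$ with
\[
 (\ip{T\xi_j}{\eta_i})_{i,j}=\begin{pmatrix}x&0\\ \beta y&tx\end{pmatrix}.
\]
Let $U$ correspond to $(1,0)$. Then $\xi_1$ is a unit vector,
$U\xi_1=\eta_1$ and $U^*\eta_1=\xi_1$. Since $\ip{\xi_2}{U^*\eta_2}=t$, the
vector $\zeta=U^*\eta_2-t\xi_2$ satisfies $\|\zeta\|^2\le1-t^2$.

Now let $T$ correspond to $(x,y)$ with $0<x<1$. Put
$\epsilon=\sqrt{2(1-x)}$ and write
\[
 \Psi=U^*T-I=\epsilon(-G+iH),
\]
where $G,H\in\mathcal W$ are self-adjoint and $G\geq0$. From
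$\ip{U^*T\xi_1}{\xi_1}=x$ we get
\begin{equation}\label{eq:GH}
 \ip{G\xi_1}{\xi_1}=\epsilon/2,\qquad\|G\xi_1\|^2+\|H\xi_1\|^2\le1 .
\end{equation}
Also $U\Psi\xi_1=(T-U)\xi_1$ and $\Psi^*\xi_1=(T-U)^*\eta_1$, so
$\ip{\Psi\xi_1}{U^*\eta_2}=\beta y$ and $\ip{\Psi^*\xi_1}{\xi_2}=0$. Hence
$\beta y=\ip{\Psi\xi_1}{\zeta}+t\ip{(\Psi+\Psi^*)\xi_1}{\xi_2}$, that is,
\begin{equation}\label{eq:real}
 \beta y/\epsilon=i\ip{H\xi_1}{\zeta}-\ip{G\xi_1}{\zeta+2t\xi_2}.
\end{equation}

Identify the closure of $\mathcal W\xi_1$ with $L^2(\mu)$ for a probability
measure $\mu$, so that $\xi_1=1$ and $\mathcal W$ acts by multiplication.
The first term on the right of \eqref{eq:real} is $\int Hg\,d\mu$, where $H$
is real, $\|H\|_2\le1$, and $g$ is a fixed function with
$\|g\|_2^2\le1-t^2$. As $x\to1$, \eqref{eq:GH} shows that $G$ is bounded in
$L^2$ and tends to $0$ in $L^1$. It thus tends weakly to $0$, and the second
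term disappears. So every limit $w$ of $y/\epsilon$ as $x\to1$ satisfies
\[
 \beta\re(\overline\omega w)\le\|\re(\overline\omega g)\|_2,\qquad\omega\in\T .
\]
Now $D$ is invariant under multiplication by unimodular scalars, and
$\epsilon/\sqrt{1-x^2}\to1$. Therefore $R\omega$ is such a limit for some
$\omega\in\T$. By the first inclusion in \eqref{eq:pinch}, so is $i\omega$.
Thus
\[
 \beta^2(R^2+1)\le\|\re(\overline\omega g)\|_2^2+\|\im(\overline\omega g)\|_2^2
 \le1-t^2=\beta^2(R^2+\tfrac12),
\]
a contradiction.
\end{proof}

\begin{theorem}\label{thm:four}
Every intermediate algebra has a contractive representation on $\C^4$ which
is not $2$-contractive.
\end{theorem}

\begin{proof}
Map $Bg\in\mm$ to $(g(\alpha_1),g(\alpha_2))$, or to
$(g(\alpha_1),g'(\alpha_1))$ if $\alpha_1=\alpha_2$. This map vanishes on
$\mm\cap B^2A(\D)$, and it is onto $\C^2$ because $B,zB\in\mm$. Let $D$ be
the closure of the image of the unit ball, and take the largest Euclidean
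ball centered at $0$ inside $D$. After a scaling and a unitary change of
coordinates, this is the unit ball and $(1,0)\in\partial D$. Call the new
coordinate functionals $a$ and $b$. A hyperplane supporting $D$ at $(1,0)$
also supports the ball, so $\|a\|=1$. By Lemmas~\ref{lem:parrott}
and~\ref{lem:curv}, it remains to check the second inclusion in
\eqref{eq:pinch}.

Represent $a$ by a measure $\lambda$ of norm $1$ on $\T$. By
\eqref{eq:cond}, $\lambda$ annihilates $B^NA(\D)$. The F.~and M.~Riesz
theorem then gives $|\lambda|=|O|^2\sigma$ with $O\in H^2$ outer. Since
$b(f)$ is a finite combination of derivatives of $f$ at points of $\D$, it
is bounded by a multiple of $\|Of\|_{H^2}$. So in $L^2(|\lambda|)$ we have
$b(f)=\ip fk$ for some $k\ne0$, and $a(f)=\ip f\varphi$ with $\varphi$
unimodular. If $\|f_n\|\le1$ and $(a(f_n),b(f_n))\to(1,0)$, then
$f_n\to\varphi$ in $L^2(|\lambda|)$. Hence $k\perp\varphi$, and Bessel's
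inequality gives $|a(f)|^2+\|k\|^{-2}|b(f)|^2\le\|f\|_\infty^2$.
\end{proof}

For the Neil parabola there is an example which can be checked by hand. The
matrix $\left(\begin{smallmatrix}x&y\\y&0\end{smallmatrix}\right)$ is a
contraction exactly when $|x|+|y|^2\le1$. The Schwarz--Pick inequality and
the bound $(1-s)(1+s)^2\le32/27$ on $[0,1]$ therefore show that
\[
 u(z^2g)=\begin{pmatrix}g(0)&\frac9{10}g'(0)\\[2pt]\frac9{10}g'(0)&0\end{pmatrix}
\]
is contractive. The function
$F=\frac15z^2\left(\begin{smallmatrix}3&4z\\4z&-3z^2\end{smallmatrix}\right)$
has norm $1$. But $u_2(F)$ has a submatrix of the above form with $x=3/5$
and $y=18/25$, so $\|u_2(F)\|>1$.

A third zero allows one dimension to be saved.

\begin{theorem}\label{thm:three}
If $N\geq3$, then $\A_B$ has a contractive representation on $\C^3$ which is
not $2$-contractive.
\end{theorem}

\begin{proof}
Composing with a disk automorphism, assume $\alpha_1=0$. Let $k$ be a
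multiple of
\[
 \frac{(z-1)^2}{(1-\overline{\alpha_2}z)(1-\overline{\alpha_3}z)}-1
\]
with norm $1$ in $H^2$. Then $k\perp BH^2$ and $k(0)=k'(1)=0$. Let $s>0$ be
the supremum of $|\ip gk|^2/(1-|g(0)|^2)$ over holomorphic $g:\D\to\D$. The
nonconstant Taylor coefficients of such a $g$ have modulus at most
$1-|g(0)|^2$, and those of $k$ are summable. So the quotient tends to $0$ as
$|g(0)|\to1$, and by normal families the supremum is attained. If $s\geq1$,
equality in Bessel's inequality makes a maximizer a nonconstant inner
function of the form $g(0)+ck$. This is impossible, as a nonconstant finite
Blaschke product has no critical point on $\T$. Thus $s<1$.

Apply Lemma~\ref{lem:parrott} to the contractive column valued map
$u(Bg)=(g(0),s^{-1/2}\ip gk)^{\mathsf T}$. For small $\epsilon>0$, let
$h\in A(\D)$ be outer with $|h|^2=1-\epsilon^2|k|^2$ on $\T$. Then
$F=B\left(\begin{smallmatrix}h&0\\ \epsilon k&0\end{smallmatrix}\right)$ has
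norm $1$, while
\[
 \|u_2(F)\|^2\geq|h(0)|^2+\epsilon^2/s=1+(1/s-1)\epsilon^2+O(\epsilon^4)>1.\qedhere
\]
\end{proof}

\section{Three dimensional representations when $B$ has two zeros}
\label{sec:three}

In this section $N=2$, so that $\A=\A_B$ has codimension one in $A(\D)$. Let
$\pi$ be a contractive representation on $\C^3$ with kernel $\mathcal J$,
and assume for now that the eigenvalues of $\pi(B)$ lie in $\D$. If $\chi$
is the characteristic polynomial of $\pi(B)$, then $\mathcal J$ contains
$B\chi(B)A(\D)=\theta A(\D)$, where $\theta$ is a finite Blaschke product.
So $\pi(g)$ depends on finitely many derivatives of $g$ in $\D$, and $\pi$
extends to a homomorphism on $\mathcal O_B=\C+B\operatorname{Hol}(\D)$,
continuous for locally uniform convergence. The extension is contractive on
bounded functions: approximate $Bg$ by $B(z)g(sz)$ as $s\uparrow1$, and
argue as in Lemma~\ref{lem:parrott}.

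Assume also that $f_0$ is in the unit ball of $BH^\infty$, and that $h$ and
$h'=\pi(f_0)h$ are unit vectors. Represent $g\mapsto\ip{\pi(g)h}{h'}$ on
$\A$ by a measure $\lambda$ of norm at most $1$. It annihilates
$\theta A(\D)$, so $\mu=|\lambda|=|O|^2\sigma$ with $O$ outer, and the
representation extends to bounded $g\in\mathcal O_B$. Since
$\int f_0\,d\lambda=1$, the function $f_0$ is inner and $\mu=f_0\lambda$.
Using $\pi(f_0)^*h'=h$, we obtain
\begin{equation}\label{eq:mu}
 \ip{\pi(g)h}{\pi(p)h}=\int g\overline p\,d\mu,\qquad
 g\in\mathcal L,\ p\in\mathcal P .
\end{equation}
Here $\mathcal P=\spn\{1,f_0\}$, and
$\mathcal L=\C+BO^{-1}H^2\subset\mathcal O_B$ is the closure of $\A$ in
$L^2(\mu)$. Let $v$ be a unit vector orthogonal to $h$ and $h'$. By
\eqref{eq:mu}, there is $k\in\mathcal L\ominus\mathcal P$ such that
\begin{equation}\label{eq:k}
 \pi(g)h=\pi(P_{\mathcal P}g)h+\ip gk v,\qquad g\in\mathcal L .
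\end{equation}

\begin{lemma}\label{lem:k}
If $f_0=B$, or if $\|\pi(B)\|<1$, then $\|k\|\le1$. Equivalently,
$\|\pi(g)h\|\le\|g\|_{L^2(\mu)}$ for all $g\in\A$.
\end{lemma}

\begin{proof}
The argument applies to any measure $\mu=|O|^2\sigma$, with $O$ outer, which
satisfies \eqref{eq:mu}. Assume $k\neq0$. Then $h$ is cyclic, so
$\mathcal J$ has codimension four in $A(\D)$. The orthogonal complement of
$\mathcal E=\mathcal P\oplus\C k$ in $\mathcal L$ is $\{g:\pi(g)h=0\}$,
which is invariant under $\A$ and contains $\mathcal J\mathcal L$.

It suffices to find $q\in\mathcal E\setminus\mathcal P$ with
\begin{equation}\label{eq:q}
 |q|^2\in\spn\{1,f_0,\overline{f_0}\}\quad\text{on }\T .
\end{equation}
Indeed, the essential range of $f_0$ is $\T$, so then $|q|=|p|$ for some
$p=\gamma_0+\gamma_1f_0$ with $|\gamma_1|\le|\gamma_0|$. This $p$ is outer,
and so $q/p$ is an inner function in $\mathcal O_B$. Therefore
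$\|\pi(q)h\|\le\|\pi(p)h\|=\|q\|_{L^2(\mu)}$, which by \eqref{eq:k} says
that $\|k\|\le1$.

Put $(e_1,e_2,e_3)=(1,f_0,k)$, and call a Hermitian matrix $(c_{ij})$ a
\emph{relation} if $\sum c_{ij}e_i\overline{e_j}=0$ almost everywhere on
$\T$. A relation with $c_{33}\neq0$ gives \eqref{eq:q} on completing the
square.

Suppose first that $\|\pi(B)\|<1$. The space $B\mathcal L$ has codimension
two in $\mathcal L$, so $Be\in\mathcal E$ for some nonzero $e\in\mathcal L$.
Then $e\in\mathcal E$, since $\ip ge=\ip{Bg}{Be}=0$ for
$g\in\mathcal L\ominus\mathcal E$. Thus $|e|^2-|Be|^2=0$ is a relation. If
it had $c_{33}=0$, then $|\ip ek|=|\ip{Be}k|$, and so also
$\|P_{\mathcal P}e\|=\|P_{\mathcal P}Be\|$. By \eqref{eq:k},
$\|\pi(B)\pi(e)h\|=\|\pi(e)h\|\neq0$, contrary to assumption.

Suppose next that $f_0=B$ and that $|O|$ is bounded below, so that
$\mathcal L\subset H^2$. The measures $e_i\overline{e_j}\mu$ annihilate
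$\mathcal J$. A real measure annihilating $\mathcal J$ is determined by a
functional on $A(\D)/\mathcal J$ which is real at $1$, so these measures
form a real space of dimension at most seven. The Hermitian matrices have
dimension nine. Hence there is a relation which is not a multiple of
$1-|B|^2=0$. If it has $c_{33}=0$, then
$\re(k\overline p)\in\re\mathcal P$ for some nonzero $p\in\mathcal P$. Write
$k=c+Bg$ with $g\in H^2$ nonconstant, and note that
$p'=B\overline p\in\mathcal P$. Then $\re(gp')\in\re\mathcal P$, and so
$gp'\in\mathcal P$. Thus $g=\phi\circ B$ for a linear fractional map $\phi$,
whose pole lies off $\overline\D$ because $g\in H^2$. Consequently
$\spn\{1,g\}=\spn\{1,m_a\circ B\}$ for some $a\in\D$, and
$q=B\cdot(m_a\circ B)$ is an element of $\mathcal E\setminus\mathcal P$
satisfying \eqref{eq:q}.

Finally, let $f_0=B$ with $O$ arbitrary. The ideal of $A(\D)$ generated by
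$\mathcal J$ is $\vartheta A(\D)$ for a Blaschke product $\vartheta$, say of
degree $n$. Since $B\vartheta A(\D)\subsetneq\mathcal J$, we have $n+2>4$.
Up to unimodular constants, $\vartheta=z^n\overline d/d$ and
$B=z^2\overline{d_0}/d_0$ on $\T$, where $d$ and $d_0$ are polynomials
without zeros in $\overline\D$. Let $\mu'$ be the probability measure
proportional to $|d_0/d|^2\sigma$. The function
$\overline B\vartheta|d_0/d|^2$ is a multiple of $z^{n-2}d_0^2/d^2$, so
$\overline B\mu'$ annihilates $\mathcal J$, and hence so does $\mu'$.

Let $\pi'$ be the compression of multiplication to the orthogonal complement
of $\mathcal J$ in the closure of $\A$ in $L^2(\mu')$. This space contains
$1$ and $B$. For $0<\epsilon<1$, the vector
$\sqrt{1-\epsilon}\,h\oplus\sqrt\epsilon\,1$ generates a three dimensional
invariant subspace for $\pi\oplus\pi'$, on which \eqref{eq:mu} holds with
the measure $(1-\epsilon)\mu+\epsilon\mu'$. Its density is bounded below, so
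by the previous case
\[
 (1-\epsilon)\|\pi(g)h\|^2\le\int|g|^2\,d\bigl((1-\epsilon)\mu+\epsilon\mu'\bigr),
 \qquad g\in\A .
\]
Let $\epsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:two}
If $N=2$, every contractive representation of $\A_B$ on $\C^3$ is completely
contractive.
\end{theorem}

\begin{proof}
Consider the closed cone of matrices $P\geq0$ such that $\pi$ is contractive
for the seminorm $\ip{P\xi}{\xi}^{1/2}$. Call $P$ \emph{good} if $\pi$ is
completely contractive for this seminorm. Sums of good matrices are good, so
it suffices to treat the extreme rays. Singular members of the cone are good
by (C). After a change of inner product, we may thus assume that $I$ spans
an extreme ray, and must show that it is good.

If $\pi(B)$ has an eigenvalue $\omega\in\T$, the powers of
$\pi((1+\overline\omega B)/2)$ converge to a nonzero orthogonal projection
commuting with $\pi(\A)$. By extremality it is $I$. Then $\|\pi(g)\|$ is at
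most the maximum of $|g|$ on the two points $B^{-1}(\omega)$. So $\pi$ is an
orthogonal sum of characters, and is completely contractive.

Otherwise the eigenvalues lie in $\D$. The norm of $\pi$ on $\mm$ is $1$,
for if it were smaller, Lemma~\ref{lem:parrott} would put $I$ in the
interior of the cone. By normal families there are $f_0$, $h$ and $h'$ as
above, and we take $f_0=B$ if $\|\pi(B)\|=1$. Let $Q$ be the projection onto
$\C v$, and put $s=\|k\|^2$. By Lemma~\ref{lem:k}, $s\le1$. The matrix
$s(I-Q)+Q$ is good. Indeed, if $s>0$, then by \eqref{eq:k} it makes $\pi$
unitarily equivalent to the compression of multiplication to $\mathcal E$.
If $s=0$, then $v^\perp$ is invariant and the quotient is a character.

The same applies to the transposed representation
$g\mapsto\pi(g)^{\mathsf T}$, under which $f_0$ sends $\overline{h'}$ to
$\overline h$. So $s'(I-\overline Q)+\overline Q$ is good for it, for some
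$s'\in[0,1]$. Transposition preserves complete contractivity on a function
algebra. Hence if $s'>0$, the conjugate of the inverse of this matrix is
good for $\pi$; that is, $(I-Q)+s'Q$ is good. This is also true if $s'=0$,
since then $\C v$ is invariant for $\pi$ and (C) applies. Finally, $I$ is a
nonnegative combination of $s(I-Q)+Q$ and $(I-Q)+s'Q$.
\end{proof}

\section{An upper bound in terms of the number of sheets}
\label{sec:upper}

Now let $X$ be a compact Hausdorff space and $\A$ any closed unital
subalgebra of $C(X)$. We assume only that $\A$ contains a unimodular
function $\varphi$ taking each value at most $N$ times. A matrix function
will be split into scalar functions, on which a representation is bounded,
and matrix polynomials in $\varphi$, to which the Sz.-Nagy theorem applies.
All random variables below are defined on finite probability spaces.

\begin{lemma}\label{lem:split}
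Let $F\in M_r(\A)$ with $\|F\|\le1$, and put $n=r^2$. Let $w$ be a random
strictly positive function in $C(X)$ with $\E w\le a$ on $X$, and let
$\epsilon>0$. There are random $e_1,\dots,e_n\in\A$ and random $r\times r$
matrix polynomials $G_1,\dots,G_n$, on the same probability space, such that
\[
 F=\sum_je_j\,G_j\circ\varphi,\qquad w\sum_j|e_j|^2\le1\ \text{ on }X,\qquad
 \E\sum_jG_j^*G_j\le(Na+\epsilon)I\ \text{ on }\T .
\]
\end{lemma}

\begin{proof}
Write $F=\sum_if_iE_i$ in terms of the matrix units $E_i$, and let $f$ be
the row $(f_1,\dots,f_n)$. The linear map
$\Lambda(W)=\sum_{i,l}W_{il}E_i^*E_l$ from $M_n(\C)$ to $M_r(\C)$ is
positive, $\Lambda(I)=rI$, and $\Lambda(f^*f)=F^*F$. So the random matrix
\[
 C(\zeta)=\sum_{\varphi(x)=\zeta}w(x)f(x)^*f(x),\qquad\zeta\in\T,
\]
satisfies $\E\Lambda(C(\zeta))\le NaI$.

Put $\eta=\epsilon/(2r)$. The set on which $wf^*f<C(\zeta)+\eta I$ for all
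outcomes is open and contains $\varphi^{-1}(\zeta)$. By compactness it
contains $\varphi^{-1}(U_\zeta)$ for a neighborhood $U_\zeta$ of $\zeta$.
Take a finite partition of unity $\{\chi_l\}$ on $\T$ subordinate to sets
$U_{\zeta_l}$, and put $V=\sum_l\chi_lC(\zeta_l)$. Choose a random
trigonometric polynomial $W$ with $V+\eta I\le W\le V+2\eta I$. Then
\[
 wf^*f\le W\circ\varphi,\qquad\E\Lambda(W)\le(Na+\epsilon)I .
\]
Factor $W=\Gamma^*\Gamma$ as in (D), and define
$e=(e_1,\dots,e_n)=f\,(\Gamma\circ\varphi)^{-1}$ and
$G_j=\sum_i\Gamma_{ji}E_i$. The first assertion is clear. The second holds
because $we^*e\le I$, and the third because $\sum_jG_j^*G_j=\Lambda(W)$.
\end{proof}

The $e_j$ will be the steps of a random walk in the unit ball of $\A$. To
slow the walk near the boundary, we use the weight
\[
 \Phi(z)=\frac{4+2|z|^2}{(1-|z|^2)^2},\qquad z\in\D .
\]

\begin{lemma}\label{lem:barrier}
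There is an absolute constant $C$ such that if $z\in\D$, $0<t\le\frac12$ and
$\Phi(z)|h|^2\le t^2$, then $|z|+|h|<1$ and
\[
 \frac14\sum_{\omega^4=1}\Phi(z+\omega h)\le\Phi(z)+(1+Ct)\Phi(z)^2|h|^2 .
\]
\end{lemma}

\begin{proof}
With $s=1-|z|^2$ we have $\Phi=6s^{-2}-2s^{-1}$, and
\[
 \partial\overline\partial\Phi=36s^{-4}-28s^{-3}+2s^{-2}
 \le36s^{-4}-24s^{-3}+4s^{-2}=\Phi^2 .
\]
Also $\Phi(z)\geq(1-|z|)^{-2}$, so $|h|\le t(1-|z|)$. On the segment from
$z$ to $z+\omega h$, the third derivatives of $\Phi$ are $O((1-|z|)^{-5})$.
By Taylor's theorem the average equals
$\Phi(z)+|h|^2\partial\overline\partial\Phi(z)$, with an error of at most
$Ct|h|^2(1-|z|)^{-4}\le Ct|h|^2\Phi(z)^2$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\pi$ is a bounded representation of $\A$ with $\|\pi(\varphi)\|\le1$,
then $\|\pi\|_{cb}\le2\sqrt N\,\|\pi\|$. In particular, $K(\A)\le2\sqrt N$.
\end{theorem}

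\begin{proof}
Fix $F\in M_r(\A)$ with $\|F\|\le1$, and $0<t\le\frac12$. Put $n=r^2$,
$\delta=t^2/n$ and $q=1+(1+Ct)\delta$. We construct random elements $\psi_k$
of the open unit ball of $\A$ such that
\begin{equation}\label{eq:growth}
 \E\,\Phi\circ\psi_k\le4q^k\quad\text{on }X .
\end{equation}
Let $\psi_0=0$. Given $\psi_k$, apply Lemma~\ref{lem:split} with
$w=\Phi\circ\psi_k$, $a=4q^k$ and $Na+\epsilon=4Nq^{k+1}$. Set
\[
 \psi_{k+1}=\psi_k+t\omega e_J,
\]
where $\omega$ is uniform on the fourth roots of unity and $J$ is uniform on
$\{1,\dots,n\}$, independently of each other and of earlier choices. By
Lemma~\ref{lem:barrier}, $|\psi_{k+1}|<1$ on $X$, and the average of
$\Phi\circ\psi_{k+1}$ over $\omega$ and $J$ is at most
\[
 w+(1+Ct)\delta w^2\sum_j|e_j|^2\le qw .
\]
So \eqref{eq:growth} holds for $k+1$.

Let $Q_k=\E\,\pi(\psi_k)\pi(\psi_k)^*$. Then $Q_0=0$ and
$Q_k\le\|\pi\|^2I$. Since $\omega$ has mean zero,
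\[
 Q_{k+1}-Q_k=\delta\,\E\sum_j\pi(e_j)\pi(e_j)^* .
\]
On the other hand,
$\pi_r(F)=\E\sum_j(I_r\otimes\pi(e_j))\,G_j(\pi(\varphi))$. Regard this as a
row times a column, both indexed by $j$ and the outcome, with each entry
weighted by the square root of the probability of the outcome. By the
Sz.-Nagy theorem, the squared norm of the column is at most $4Nq^{k+1}$.
Therefore
\[
 \frac{\delta}{4Nq^{k+1}}\,\pi_r(F)\pi_r(F)^*\le I_r\otimes(Q_{k+1}-Q_k).
\]
Sum over $k\geq0$. As $\delta\sum_kq^{-k-1}=1/(1+Ct)$, the result is
$\|\pi_r(F)\|^2\le4N(1+Ct)\|\pi\|^2$. Let $t\to0$.
\end{proof}

\section{Representations with large completely bounded norm}
\label{sec:lower}

Let $C_1,\dots,C_N$ be the creation operators on the exterior algebra of
$\C^N$. In the usual orthonormal basis $\{e_S\}$, indexed by subsets of
$\{1,\dots,N\}$, $C_je_S=\pm e_{S\cup\{j\}}$ if $j\notin S$, and $C_je_S=0$
otherwise. They satisfy $C_iC_j+C_jC_i=0$ and
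$C_iC_j^*+C_j^*C_i=\delta_{ij}I$, whence
$\|\sum c_jC_j\|^2=\sum|c_j|^2$.

\begin{proposition}\label{prop:lowerV}
For every $B$ with $N\geq2$ zeros, $K(\A_B)\geq\frac12\sqrt{N+2}$.
\end{proposition}

\begin{proof}
Let $v_1,\dots,v_N$ be an orthonormal basis of $H^2\ominus BH^2$. These
functions are rational, and $\sum|v_j|^2=|B'|>0$ on $\T$. Choose $O$
invertible in $A(\D)$ with $N|O|^2=\sum|v_j|^2$ on $\T$, so that
$\|O\|_{H^2}=1$. Define
\[
 u(Bg)=\sum_j\ip{Og}{v_j}C_j,\qquad F=\frac B{\sqrt N\,O}\sum_jv_jC_j .
\]
Then $\|u(Bg)\|\le\|Og\|_{H^2}\le\|g\|_\infty$, and $u$ vanishes on
$B^2A(\D)$. Also $\|F\|=1$ and $u_{2^N}(F)=N^{-1/2}\sum_jC_j\otimes C_j$.
The operator $\sum_jC_j\otimes C_j$ sends
$\xi_k=\sum_{|S|=k}e_S\otimes e_S$ to $(k+1)\xi_{k+1}$, so its squared norm
is at least $(k+1)(N-k)$. For $k=\lfloor N/2\rfloor$ this is at least
$N(N+2)/4$. Apply Lemma~\ref{lem:parrott}.
\end{proof}

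This argument uses $N$ independent point derivations, while $\A_B^0$ has
only two at the singular point. We compensate by placing the zeros so that
the $j$th branch of $\mathcal N_B$ at the origin behaves almost as if it had
contact of order $j$ with the zeroth branch. Put $n=N-1$.

\begin{lemma}\label{lem:branches}
Let $0<\eta<\frac12$ and $\Delta=\{x:|x|\le1-\eta\}$. There are a Blaschke
product $B$ with $N$ distinct zeros and maps $z_0,\dots,z_n$ into $\D$,
holomorphic near $\Delta$, such that $B(z_i(x))=x$ and the following hold,
where $f_i=f\circ z_i$.
\begin{enumerate}[(i)]
\item There are functions $\theta_{ji}$, holomorphic near $\Delta$ and
bounded by $\eta$ on $\Delta$, such that $f_j-f_0+\sum_i\theta_{ji}f_i$ is
divisible by $x^j$ for all $f\in\A_B^0$ and $1\le j\le n$.
\item There are $\varphi^{(1)},\dots,\varphi^{(n)}\in\A_B^0$ with
$\sum_j|\varphi^{(j)}|\le1+\eta$ on $\overline\D$, and
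$|\varphi^{(j)}_i(x)-\delta_{ij}x^j|\le\eta$ on $\Delta$ for $0\le i\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega_0=1$ and $\omega_j=\exp(\sqrt{-1}\,\tau^j)$, with $\tau>0$
small. For $1\le j\le n$, $0\le i\le j$ and tuples $w=(w_0,\dots,w_n)$ of
distinct points, put
\[
 p_j(z)=\prod_{0\le l<j}\frac{z-\omega_l}{\omega_j-\omega_l},\qquad
 c_{ji}(w)=\frac{\prod_{0\le l<j}(w_j-w_l)}{\prod_{0\le l\le j,\,l\neq i}(w_i-w_l)} .
\]
The sum $\sum_ic_{ji}(w)p(w_i)$ is a multiple of a divided difference of
order $j$, so it vanishes for polynomials $p$ of degree less than $j$. As
$\tau\to0$, we have $p_j(\omega_i)\to\delta_{ij}$ for $0\le i\le n$, and
$c_{j0}(\omega)\to-1$. Always $c_{jj}=1$. For $0<i<j$, $|c_{ji}(\omega)|$ is
asymptotic to $\tau$ raised to the positive power $\sum_{l=i+1}^j(l-i)$. Fix
$\tau$ so that all these quantities are within $\eta/(4N)$ of their limits.
Next fix $\kappa>0$ so small that $h(x)=((1-x)/2)^\kappa$ is within $\eta/4$
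of $1$ on $\Delta$. Note that $h\in A(\D)$, $\|h\|=1$ and $h(1)=0$.

Now let
\[
 B=b_0\cdots b_n,\qquad b_i(z)=\frac{s-\overline{\omega_i}z}{1-s\overline{\omega_i}z},
\]
and let $s\uparrow1$. Then $b_i\to1$ uniformly on $\overline\D$ outside any
neighborhood of $\omega_i$, and $b_i^{-1}\to\omega_i$ locally uniformly on
$\D$. So $B\circ b_i^{-1}$ tends locally uniformly to the identity. By
Rouch\'e's theorem, for $s$ near $1$ it has a holomorphic right inverse near
$\Delta$, with values in a fixed compact subset of $\D$. Composing with
$b_i^{-1}$ gives $z_i$, and $z_i\to\omega_i$ uniformly on $\Delta$.

If $f=z^lB^k$ with $l\le k$, then
$\sum_ic_{ji}(z_0(x),\dots,z_n(x))f_i(x)$ is zero when $l<j$, and is
divisible by $x^k$ in any case. So it is divisible by $x^j$. These $f$ span
a dense subspace of $\A_B^0$, and (i) follows for $s$ near $1$.

For (ii) take $\varphi^{(j)}=(h\circ B)B^jp_j$, which is in $\A_B^0$ as
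$\deg p_j=j$. On a fixed neighborhood of $\{\omega_0,\dots,\omega_n\}$ we
have $\sum_j|p_j|<1+\eta$, and outside it $h\circ B\to0$ uniformly. This
gives the first estimate for $s$ near $1$. The second follows from
$\varphi_i^{(j)}(x)=h(x)x^jp_j(z_i(x))$.
\end{proof}

\begin{theorem}\label{thm:lowerN}
For every $N\geq2$ there is a Blaschke product $B$ with $N$ distinct zeros
such that $K(\A_B^0)>(\sqrt N-1)/\sqrt2$.
\end{theorem}

\begin{proof}
Fix $M$ with $\sqrt2(\sqrt n+1)<M<\sqrt2(\sqrt N+1)$, and take $B$ from
Lemma~\ref{lem:branches} with $\eta$ small. Constants below depend only on
$N$. Put $d=2^N$ and $\gamma_j=C_j+C_j^*$ for $1\le j\le n$. These are
anticommuting real symmetric unitaries on $\C^d$, so
$\|\sum c_j\gamma_j\|^2\le2\sum|c_j|^2$.

For $g$ in $\A_B^0$ or $\A_B^0\otimes\C^d$, let $\ell_j(g)$ be the
coefficient of $x^j$ in $g_j-g_0$. Write $g(o)$ for $g_i(0)$, which does not
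depend on $i$. By Cauchy's estimate for $f_1,\dots,f_n$ and Parseval's
identity for $f_0$,
\begin{equation}\label{eq:ell}
 \Bigl\|\sum_j\ell_j(f)\gamma_j\Bigr\|\le M_\eta\|f\|,\qquad
 M_\eta=\sqrt2(\sqrt n+1)(1-\eta)^{-n},
\end{equation}
for $f\in\A_B^0$. On $\A_B^0\otimes\C^d$ define
\begin{gather*}
 Lg=\sum_j\gamma_j\ell_j(g),\qquad
 |g|^2=\sum_{i=0}^n\int_\T\|g_i(x/2)\|^2\,d\sigma(x),\\
 \|g\|_{\mathcal H}^2=M^2\|g(o)\|^2+\|Lg\|^2+\eta|g|^2 ,
\end{gather*}
and let $\mathcal H$ be the Hilbert space completion.

Let $f\in\mm$ with $\|f\|\le1$. Then $|f_i(x)|\le|x|$, so $|fg|\le|g|/2$. By
Lemma~\ref{lem:branches}(i), the Taylor coefficients of order less than $j$
are $O(\eta)$ for $f_j-f_0$, and $O(\eta|g|)$ for $g_j-g_0$. Compare
coefficients of $x^j$ in
\[
 (fg)_j-(fg)_0=(f_j-f_0)g_j+f_0(g_j-g_0).
\]
Since $f_0(0)=0$, this gives $\ell_j(fg)=\ell_j(f)g(o)+O(\eta|g|)$. By
\eqref{eq:ell}, for a constant $C$,
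\[
 \|fg\|_{\mathcal H}^2\le\bigl(M_\eta\|g(o)\|+C\eta|g|\bigr)^2+\tfrac14\eta|g|^2 .
\]
For small $\eta$ we have $M_\eta^2/M^2+4C^2\eta/3\le1$. By the
Cauchy--Schwarz inequality, the right side is then at most
$M^2\|g(o)\|^2+\eta|g|^2\le\|g\|_{\mathcal H}^2$. So by
Lemma~\ref{lem:parrott}, multiplication defines a contractive representation
$\pi$ of $\A_B^0$ on $\mathcal H$.

The function $F=\sum_j\varphi^{(j)}\gamma_j$ has norm at most $1+\eta$. Let
$\xi=(\xi_1,\dots,\xi_d)\in\mathcal H^d$ consist of the standard basis
vectors of $\C^d$, viewed as constant functions. Each has squared norm
$M^2+N\eta$. As the $\gamma_j$ are symmetric, the $k$th component of
$\pi_d(F)\xi$ is $\sum_j\varphi^{(j)}\gamma_j\xi_k$. By
Lemma~\ref{lem:branches}(ii), its image under $L$ is
\[
 \sum_{i,j}\ell_i(\varphi^{(j)})\gamma_i\gamma_j\xi_k=n\xi_k+O(\eta).
\]
Thus $\|\pi\|_{cb}\geq n/M-O(\eta)$. Since $n=(\sqrt N-1)(\sqrt N+1)$, this
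exceeds $(\sqrt N-1)/\sqrt2$ for small $\eta$.
\end{proof}

\section{Rational dilation on $\mathcal V_B$ and $\mathcal N_B$}
\label{sec:main}

\begin{theorem}\label{thm:main}
Let $B$ be a Blaschke product with $N\geq2$ zeros, counted with
multiplicity.
\begin{enumerate}[(i)]
\item Each of $\A_B$ and $\A_B^0$, and every closed algebra between them,
has a contractive representation on $\C^4$ which is not $2$-contractive.
\item The least dimension of a contractive representation of $\A_B$ which is
not completely contractive is four if $N=2$, and three if $N\geq3$.
\item $\frac12\sqrt{N+2}\le K(\A_B)\le2\sqrt N$.
\item $1<K(\A_B^0)\le2\sqrt N$, and for each $N$ there is a choice of $B$
with $K(\A_B^0)>(\sqrt N-1)/\sqrt2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is Theorem~\ref{thm:four}. Together with (C) and
Theorems~\ref{thm:three} and~\ref{thm:two}, it gives (ii). The upper bounds
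are Theorem~\ref{thm:upper} with $X=\T$ and $\varphi=B$. The lower bounds
are Proposition~\ref{prop:lowerV}, part (i) and Theorem~\ref{thm:lowerN}.
\end{proof}

In general, a \emph{distinguished variety} $\mathcal V$ is the closure of
the part of an algebraic curve lying in $\D^d$, provided that it meets
$\partial\D^d$ only in $\T^d$. Say that it has at most $N$ \emph{sheets} if
some coordinate takes each value at most $N$ times on
$X=\mathcal V\cap\T^d$. For a variety in the bidisk with minimal defining
polynomial of bidegree $(m,n)$, one may take $N=\min\{m,n\}$. By the maximum
principle, Theorem~\ref{thm:upper} applies to the closure in $C(X)$ of the
rational functions with poles off $\mathcal V$. Paulsen's similarity theorem
\cite[Theorem~9.1]{Pau} states that for a completely bounded representation
$\pi$, the minimum of $\|S\|\|S^{-1}\|$ over all $S$ making
$S^{-1}\pi(\cdot)S$ completely contractive is $\|\pi\|_{cb}$. With Arveson's
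theorem, this yields the following.

\begin{corollary}
For every $B$ with at least two zeros, rational dilation fails on
$\mathcal V_B$ and on $\mathcal N_B$ for a tuple of $4\times4$ matrices. If
a distinguished variety with at most $N$ sheets is a spectral set for $T$,
then $S^{-1}TS$ has a rational dilation for some $S$ with
$\|S\|\|S^{-1}\|\le2\sqrt N$. The order $\sqrt N$ cannot be improved, even
in the bidisk.
\end{corollary}

\section{Conclusion}

For $\mathcal V_B$, the least dimension of a counterexample is now known
exactly, and the constant $K$ within a factor of four. One might expect the
order $\sqrt N$ to hold for every $\mathcal N_B$ too, but this is false. If
$B=z^N$, a matrix polynomial $F$ in $B$ and $zB$ can be written as
$G(B,zB)$, where $G(x,y)$ has degree less than $N$ in $y$. For $x\in\T$, the
polynomial $G(x,\cdot)$ is bounded by $\|F\|$ at $N$ equally spaced points
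of $\T$. By Lagrange interpolation it is bounded by $O(\log N)\|F\|$ on all
of $\T$, and And\^o's theorem gives $K(\A^0_{z^N})=O(\log N)$. So in the
bidisk the position of the zeros matters. We do not know whether
$K(\A^0_{z^N})$ is bounded, or whether $K(\A_B^0)$ tends to infinity with
$N$ uniformly in $B$.

Since $\A_B^0=\A_B$ when $N=2$, four is the least dimension which works for
all the varieties $\mathcal N_B$. For an individual $B$ with $N\geq3$, the
least dimension on $\mathcal N_B$ is three or four, and we have not decided
which. The best constant in Theorem~\ref{thm:upper} is also left open.

\end{document}
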